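\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem (Krupski--Kucharski)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[$A$-invariance of the hereditary Baire property]{A short proof that the hereditary Baire property is $A$-invariant for first-countable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krupski and Kucharski proved that if two first-countable perfect spaces have topologically isomorphic free Abelian topological groups and one of them is hereditarily Baire, then so is the other. We give a short self-contained proof, which uses neither topological games nor closed copies of the rationals. It also shows that perfectness is unnecessary. First countability cannot be omitted: the countable sequential fan and the Arhangel'skii--Franklin space have topologically isomorphic free topological groups.
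\end{abstract}

\maketitle

\section{Introduction}

All spaces are Tychonoff. A space is \emph{hereditarily Baire} if all its closed subspaces are Baire, and \emph{perfect} if all its closed subsets are $G_\delta$-sets. Spaces $X$ and $Y$ are \emph{$A$-equivalent} if their free Abelian topological groups $A(X)$ and $A(Y)$ are topologically isomorphic. One defines \emph{$M$-equivalence} and \emph{$l$-equivalence} in the same way, using the free topological group $F(X)$ and the topological vector space $C_p(X)$, respectively. It is well known that $M$-equivalence implies $A$-equivalence, which implies $l$-equivalence.

\subsection*{Known results}
The relation of $l$-equivalence preserves complete metrizability among metrizable spaces (Baars, de Groot and Pelant \cite{BGP}) and scatteredness among first-countable paracompact spaces (Baars \cite{B}). For the hereditary Baire property, the best result known to us is \cite[Theorem 1.3]{KK}:

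\begin{known}
Let $X$ and $Y$ be $A$-equivalent first-countable perfect spaces. Then $X$ is hereditarily Baire if and only if $Y$ is.
\end{known}

The only earlier proof we know is the original one. It takes a closed copy of the rationals in $Y$, supplied by van Douwen's theorem \cite{vD}. Two recursive constructions then give a winning strategy for the first player in the strong Choquet game on $X$, and a theorem of Debs \cite{D} turns this strategy into a closed copy of the rationals in $X$. Perfectness is used in constructing the strategy.

\subsection*{What is new}
We prove a stronger statement directly. Recall that a set is \emph{locally closed} if it is the intersection of an open set and a closed set.

\begin{theorem}\label{main}
Let $X$ and $Y$ be $A$-equivalent. Suppose that $X$ is hereditarily Baire and $Y$ is first-countable. Then:
\begin{enumerate}
\item[(a)] every nonempty locally closed set $C\subseteq Y$ has a nonempty relatively open subset that is homeomorphic to a locally closed subset of $X$;
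\item[(b)] $Y$ is hereditarily Baire.
\end{enumerate}
\end{theorem}

Applying (b) in both directions gives the Krupski--Kucharski theorem for all first-countable spaces, perfect or not.

The whole proof is in Section~\ref{sec:proof}. It consists of one elementary lemma, applied twice. Beyond basic general topology and the defining properties of $A(X)$, it uses only the uniform boundedness principle. There are no games, no recursive constructions and no Hurewicz-type theorems.

Section~\ref{sec:compl} is not needed for the proof. There we deduce the theorem of \cite{KK} on the $A$-invariance of scatteredness from (a). We also show by an example that both invariance results fail for general Tychonoff spaces.

\subsection*{Sources of the ideas}
Lower semicontinuity of supports and their local splitting into continuous maps are standard tools. Statement (a) is modelled on Pavlovskii's theorem on embedding open pieces of one of two $l$-equivalent spaces in the other (\cite{P}; see \cite[Theorem 1.1]{KO}), where Baire category is available on both sides. As in \cite{KK}, we use first countability to bound supports locally, and we consider pairs of points each of which lies in the support of the other. A similar finite family of closed coincidence sets appears in Huang's work on countable compactness \cite{H}. The observation that replaces the game is that the embedding can be given a left inverse defined on a locally closed subset of $X$. This forces its image to be locally closed, and hence Baire.

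\section{The proof}\label{sec:proof}

Algebraically, $A(X)$ is the free Abelian group on $X$. It contains $X$ as a subspace, and every continuous $u\colon X\to\R$ extends to a continuous homomorphism $\tilde u\colon A(X)\to\R$. For $w=\sum_{x\in X}a_xx\in A(X)$, let $\supp_X w$ be the finite set $\{x:a_x\neq0\}$.

\begin{lemma}\label{split}
Let $E$ be a nonempty subspace of $A(X)$ that is Baire or first-countable. Then there are a nonempty relatively open set $V\subseteq E$ and continuous maps $f_1,\dots,f_n\colon V\to X$ such that
\[
\supp_X w=\{f_1(w),\dots,f_n(w)\}\qquad\text{for all }w\in V.
\]
\end{lemma}

\begin{proof}
For every open $O\subseteq X$, the set
\[
[O]=\{w\in A(X): O\cap\supp_X w\neq\emptyset\}
\]
is open. Indeed, given $x\in O\cap\supp_X w$, take a continuous $u\colon X\to\R$ with $u(x)=1$ that vanishes outside $O$ and at the other points of $\supp_X w$. Then $w\in\{\tilde u\neq0\}\subseteq[O]$. By separating the points of a support with disjoint open sets, we see that each set $\{w:|\supp_X w|>k\}$ is open too.

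We claim that $|\supp_X w|$ is bounded on some nonempty relatively open set $B\subseteq E$. If $E$ is Baire, this holds because the closed sets $\{w:|\supp_X w|\le k\}$, $k\in\omega$, cover $E$. If $E$ is first-countable and the claim fails, then a decreasing base at a point of $E$ yields a convergent sequence $(w_k)$ with $|\supp_X w_k|>k$. Consider the functionals $u\mapsto\tilde u(w_k)$ on the Banach space of bounded continuous real functions on $X$. They converge pointwise, so their norms are bounded, by the uniform boundedness principle. But if $w_k=\sum a_xx$, then the $k$th functional has norm $\sum|a_x|$, since $X$ is Tychonoff, and $\sum|a_x|>k$, since the $a_x$ are integers. This contradiction proves the claim.

Choose $w_0\in B$ whose support has the largest size, say $n$. Choose pairwise disjoint open neighbourhoods $O_1,\dots,O_n$ of the points of this support, and put
\[
V=B\cap[O_1]\cap\dots\cap[O_n].
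\]
Then $w_0\in V$. By maximality of $n$, the support of any $w\in V$ consists of exactly one point $f_i(w)$ from each $O_i$. Each $f_i$ is continuous, because $f_i^{-1}(O)=V\cap[O\cap O_i]$ for every open $O\subseteq X$.
\end{proof}

We shall use twice the fact that a nonempty space is never a \emph{finite} union of nowhere dense sets.

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $A(X)$ with $A(Y)$ by a topological isomorphism. Then $X$ and $Y$ are subspaces of one group, and each element $w$ has two supports, $\supp_X w$ and $\supp_Y w$.

(a) \emph{Step 1: a map into $X$.} Apply Lemma~\ref{split} to the first-countable space $C$, obtaining $V\subseteq C$ and $f_1,\dots,f_n\colon V\to X$. Each $y\in V$ is an integer combination of $f_1(y),\dots,f_n(y)$, so $y$ occurs in the expansion of at least one of them in the basis $Y$. Thus the sets
\[
D_i=\{y\in V: y\in\supp_Y f_i(y)\},\qquad i=1,\dots,n,
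\]
cover $V$, and one of them is somewhere dense in $V$. After shrinking $V$, we therefore have a nonempty relatively open $V\subseteq C$ and a continuous $f\colon V\to X$ such that
\[
D=\{y\in V:y\in\supp_Y f(y)\}\quad\text{is dense in }V.
\]

\emph{Step 2: a left inverse.} The closure $Z$ of $f(V)$ in $X$ is Baire. Apply Lemma~\ref{split} to $Z\subseteq A(Y)$, obtaining a nonempty relatively open $U\subseteq Z$ and continuous maps $g_1,\dots,g_m\colon U\to Y$ with $\supp_Y x=\{g_1(x),\dots,g_m(x)\}$ for $x\in U$. The set $V'=f^{-1}(U)$ is open in $V$, and it is nonempty because $f(V)$ is dense in $Z$. The finitely many sets
\[
\{y\in V':g_j(f(y))=y\},\qquad j=1,\dots,m,
\]
are closed in $V'$ and cover its dense subset $D\cap V'$, so they cover $V'$. Hence one of them contains a nonempty open subset $W$ of $V'$. Write $g$ for the corresponding map $g_j$. Then $W$ is open in $C$, and $g(f(y))=y$ for all $y\in W$.

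\emph{Step 3: the image is locally closed.} By the last identity, $f$ maps $W$ homeomorphically onto
\[
f(W)=\{x\in g^{-1}(W):f(g(x))=x\},
\]
which is a closed subset of $g^{-1}(W)$. As $W$ is locally closed in $Y$, the set $g^{-1}(W)$ is locally closed in $U$, and $U$ is locally closed in $X$. Hence $f(W)$ is locally closed in $X$. This proves (a).

(b) If a closed subspace of $Y$ is not Baire, it has a nonempty relatively open subset $C$ that is meagre in itself. The nonempty relatively open set $W\subseteq C$ given by (a) is then also meagre in itself. But $W$ is homeomorphic to an open subset of a closed subspace of $X$, so $W$ is Baire. This is a contradiction.
\end{proof}

\section{Complements}\label{sec:compl}

\subsection*{Scattered spaces}
A space is \emph{scattered} if each of its nonempty subspaces (equivalently, each of its nonempty closed subspaces) has an isolated point. The following corollary contains \cite[Theorem 1.4]{KK}, which has a separate proof there.

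\begin{corollary}\label{scattered}
If $X$ and $Y$ are $A$-equivalent, $X$ is scattered and $Y$ is first-countable, then $Y$ is scattered.
\end{corollary}

\begin{proof}
In any subspace of $X$, the isolated points form a dense set that is contained in every dense set. So $X$ is hereditarily Baire. By Theorem~\ref{main}(a), every nonempty closed $C\subseteq Y$ has a nonempty relatively open subset that embeds in $X$. This subset has an isolated point, which is also isolated in $C$.
\end{proof}

\begin{remark}
In Gruenhage's game at a point $p$ \cite{G}, Player I picks in each round a neighbourhood of $p$, and Player II picks a point in it. One calls $p$ a \emph{$W$-point} if Player I can force the chosen points to converge to $p$. Theorem~\ref{main} and Corollary~\ref{scattered} remain true if first countability of $Y$ is weakened to the condition, considered in \cite{KK} for scatteredness, that every nonempty closed subspace of $Y$ has a $W$-point.

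Indeed, first countability was used only to bound $|\supp_X y|$ on a nonempty open subset of $C$. Let $p$ be a $W$-point of the closure $\overline C$ of $C$ in $Y$. If $|\supp_X y|$ were unbounded on every neighbourhood of $p$ in $\overline C$, then Player II, playing against a winning strategy, would produce a convergent sequence with supports of unbounded size. The proof of Lemma~\ref{split} rules this out. So $|\supp_X y|$ is bounded on a nonempty open subset of $\overline C$, and this subset meets $C$.
\end{remark}

\subsection*{First countability cannot be omitted}
Problems 1 and 2 of \cite{KK} ask whether the hereditary Baire property and scatteredness are preserved by $M$-, $A$- or $l$-equivalence. The question on scatteredness and $M$-equivalence is attributed there to Arhangel'skii. For general Tychonoff spaces all the answers are negative. The two spaces below are classical, and the change of basis is in the spirit of Okunev's constructions \cite{O}, but we have not seen the example in the literature.

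\begin{proposition}
There are countable $M$-equivalent spaces $X$ and $Y$ such that $X$ has exactly one non-isolated point and $Y$ has no isolated points. In particular, $X$ is scattered and hereditarily Baire, while $Y$ is neither scattered nor Baire.
\end{proposition}

\begin{proof}
Let $s$ range over the finite sequences of natural numbers, let $n$ range over the natural numbers, and let $s\cat n$ denote $s$ followed by $n$.

Let $X$ consist of distinct points $p$ and $x_{s,n}$, with the finest topology in which $x_{s,n}\to p$ as $n\to\infty$, for every $s$. This is the countable sequential fan. It is a $T_1$-space whose only non-isolated point is $p$, so it is Tychonoff.

Let $Y$ consist of distinct points $y_s$, with the finest topology in which $y_{s\cat n}\to y_s$ as $n\to\infty$, for every $s$. Thus $O\subseteq Y$ is open if and only if $y_s\in O$ implies $y_{s\cat n}\in O$ for all but finitely many $n$. This is the Arhangel'skii--Franklin space $S_\omega$ \cite{AF}. It is a countable $T_1$-space without isolated points, so it is meagre in itself. It is also Tychonoff: if $O$ is an open neighbourhood of $y_s$, then
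\[
\{y_t: t\supseteq s,\text{ and }y_r\in O\text{ whenever }s\subseteq r\subseteq t\}
\]
is a clopen neighbourhood of $y_s$ contained in $O$.

Define $\alpha\colon X\to F(Y)$ and, by recursion on the length of $s$, $\beta\colon Y\to F(X)$ by
\begin{align*}
\alpha(p)&=y_\emptyset, & \alpha(x_{s,n})&=y_{s\cat n}\,y_s^{-1}\,y_\emptyset,\\
\beta(y_\emptyset)&=p, & \beta(y_{s\cat n})&=x_{s,n}\,p^{-1}\,\beta(y_s).
\end{align*}
For each fixed $s$, continuity of multiplication gives $\alpha(x_{s,n})\to\alpha(p)$ and $\beta(y_{s\cat n})\to\beta(y_s)$. By the definition of the two topologies, $\alpha$ and $\beta$ are continuous. They therefore extend to continuous homomorphisms $\alpha\colon F(X)\to F(Y)$ and $\beta\colon F(Y)\to F(X)$. We have $\beta\alpha(p)=p$ and
\[
\beta\alpha(x_{s,n})=x_{s,n}\,p^{-1}\beta(y_s)\,\beta(y_s)^{-1}p=x_{s,n}.
\]
Also $\alpha\beta(y_\emptyset)=y_\emptyset$, and if $\alpha\beta(y_s)=y_s$, then
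\[
\alpha\beta(y_{s\cat n})=y_{s\cat n}\,y_s^{-1}y_\emptyset\,y_\emptyset^{-1}y_s=y_{s\cat n}.
\]
So $\alpha$ and $\beta$ are mutually inverse topological isomorphisms.
\end{proof}

We do not settle the remaining part of \cite[Problem 1]{KK}, namely whether $l$-equivalence preserves the hereditary Baire property among metrizable spaces. The first-countable case of Lemma~\ref{split} depends on the coefficients being integers.

\end{document}
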